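\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\tref}[1]{Theorem~\textup{\ref{thm:#1}}}
\newcommand{\pref}[1]{Proposition~\textup{\ref{prop:#1}}}
\newcommand{\lref}[1]{Lemma~\textup{\ref{lem:#1}}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calC}{\mathcal C}
\newcommand{\calK}{\mathcal K}
\newcommand{\calP}{\mathcal P}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\begin{document}

\title{Tight polytopes and the smallest polytopes of a given type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An abstract polytope of type $\{p_1,\ldots,p_{n-1}\}$ is \emph{tight} if its number of flags equals the
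general lower bound $2p_1\cdots p_{n-1}$. The type of a tight polytope cannot have two adjacent odd entries,
and it has been an open question whether this is the only restriction in ranks above $3$. We prove that it is,
in every rank, provided that no entry is $3$, $4$ or $5$, and we give counterexamples to the unrestricted
statement. We determine the types of all tight orientable polytopes. For types with adjacent odd entries we
give a stronger lower bound, and show that it is the exact minimum when the entries are large, subject to
conditions on their common divisors.
\end{abstract}

\section{Introduction}

An abstract polytope is a partially-ordered set that retains the basic incidence properties of the faces of a
convex polytope, with no geometry attached. Its size is usually measured by the number of its \emph{flags}, or
maximal chains. Its simplest local invariant, when defined, is the \emph{type} or \emph{Schl\"afli symbol}
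$\{p_1,\ldots,p_{n-1}\}$, which records the sizes of the polygons that occur as sections. This paper is about
how small a polytope of a given type can be.

While determining the smallest regular polytopes of each rank, Conder \cite{smallest-regular} proved that
$2p_1\cdots p_{n-1}$ is a lower bound for the number of flags of a regular polytope of this type. Cunningham
\cite{minimal} removed the assumption of regularity. A polytope with exactly this many flags is called
\emph{tight}. It is shown in \cite{minimal} that the type of a tight polytope has no two adjacent odd entries,
and that there is no other restriction in rank $3$.

Conder and Cunningham \cite{tight-or} recorded the corresponding question in higher ranks as open, and as a first
step they treated orientably-regular polytopes. A tight one exists precisely when each neighbour of an odd entry
$p_i$ is an even divisor of $2p_i$. Subsequent work has mostly kept a symmetry assumption. Cunningham and Pellicer
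classified the tight regular polyhedra \cite{tight-regular}, and tight chiral polytopes were studied in
\cite{chiral-polyhedra, chiral-polytopes}. Recently Cunningham, Piedade and Tranchida extended the notion of
tightness to hypertopes \cite{hypertopes}.

Here we return to the original question, with no symmetry assumed. Its answer is negative in every rank
$n\geq4$: for example, no tight polytope has a section of type $\{3,8,3\}$ or $\{4,4,7\}$. But every such
failure is caused by a small entry.

\begin{theorem}
\label{thm:main}
Suppose that none of the integers $p_1,\ldots,p_{n-1}\geq2$ equals $3$, $4$ or $5$. Then a tight polytope of type
$\{p_1,\ldots,p_{n-1}\}$ exists if and only if no two adjacent entries are odd.
\end{theorem}

In rank $4$ we also settle all types with small entries, apart from one family (\tref{rank4}).
For orientable polytopes the answer is complete in every rank.

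\begin{theorem}
\label{thm:orientable}
A tight orientable polytope of type $\{p_1,\ldots,p_{n-1}\}$ exists if and only if every neighbour of an odd entry
is congruent to $2$ modulo $4$.
\end{theorem}

When there are adjacent odd entries, the bound $2p_1\cdots p_{n-1}$ is never attained, and one wants to know
what should replace it. Let $I$ be the set of those $i$ for which $p_i$ and $p_{i+1}$ are both odd, and let
$g_i=\gcd(p_i,p_{i+1})$ for $i\in I$.

\begin{theorem}
\label{thm:smallest}
The number of flags of a polytope of type $\{p_1,\ldots,p_{n-1}\}$ is at least
\begin{equation}
\label{eq:bound}
2p_1\cdots p_{n-1}\prod_{i\in I}\Bigl(1+\frac1{g_i}\Bigr).
\end{equation}
Moreover, there are constants $c(1),c(2),\ldots$, independent of the rank, with the following properties.
\begin{enumerate}
\item The bound \eqref{eq:bound} is attained if $g_i\leq g$ for all $i\in I$, every entry is at least $c(g)$, and no
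three consecutive odd entries have a common divisor greater than $1$.
\item If every entry is at least $c(1)$, then there is a polytope of the given type with exactly
$2^{|I|+1}p_1\cdots p_{n-1}$ flags.
\end{enumerate}
\end{theorem}

Thus for every type with large entries, the minimum number of flags is within a factor $2^{|I|}$ of the tight bound.
It is exactly $2^{|I|}$ times that bound when adjacent odd entries are coprime.

We prove the first two theorems by appending entries to the type, one or two at a time. The step that appends one even
entry, using a colouring of the facets and a perfect $1$-factorisation, is Cunningham's flat extension
\cite{flat-ext}. The new step appends an even entry together with an odd one, and uses three Hamiltonian
decompositions of a multigraph. For \tref{smallest} we first solve a system of linear equations in integers and then
make the solution positive, much as in Wilson's work on designs \cite{wilson}. This gives a structure whose polygons
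may be disconnected. We connect them by means of configurations set aside in advance, in the spirit of the
absorbing method \cite{absorbing}.

\section{Background}

The standard reference for abstract polytopes is \cite{arp}. All polytopes that we consider are finite.

\subsection{Polytopes}

Let $\calP$ be a ranked poset, whose elements of rank $j$ are called \emph{$j$-faces}. Comparable faces are
\emph{incident}. For faces $F\leq G$ of ranks $j$ and $k$, the interval $G/F$ is a \emph{section}, of rank $k-j-1$.
We call $\calP$ a \emph{polytope of rank $n$} if the following hold.
\begin{enumerate}
\item There is a least face, of rank $-1$, and a greatest face, of rank $n$, and every flag has $n+2$ faces.
\item Every section of rank $1$ has exactly two faces other than its ends (the \emph{diamond condition}).
\item In every section of rank at least $2$, the faces other than the ends form a connected graph under incidence.
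\end{enumerate}
Faces of ranks $0$, $1$ and $n-1$ are \emph{vertices}, \emph{edges} and \emph{facets}, and the section above a vertex
is its \emph{vertex-figure}. Polytopes of rank $2$ are polygons. Those of rank $3$ are \emph{polyhedra}, and can be
viewed as maps on closed surfaces. The polytope has \emph{type} $\{p_1,\ldots,p_{n-1}\}$ if every section between an
$(i-2)$-face and an $(i+1)$-face is a $p_i$-gon; here $p_i\geq2$. Reversing the order gives the \emph{dual} polytope,
and reverses the type.

Two flags are \emph{adjacent} if they differ in one face, and $\calP$ is \emph{orientable} if this adjacency graph is
bipartite. Sections of an orientable polytope are orientable. The \emph{facet graph} of $\calP$ is the simple graph in
which two facets are joined when they share an $(n-2)$-face.

\subsection{Flat and tight polytopes}

By \cite[Theorem 4.4]{minimal}, a polytope of type $\{p_1,\ldots,p_{n-1}\}$ is tight if and only if it is
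\emph{$(i,i+2)$-flat} for every $i$, which means that every $i$-face is incident with every $(i+2)$-face. Hence duals and
sections of tight polytopes are tight. Also a tight polytope has $p_1$ vertices and $p_{n-1}$ facets, and each of its
$2$-faces passes through every vertex.

We will specify polytopes by their Hasse diagrams. A \emph{layered graph} of rank $n\geq2$ is a finite graph on
disjoint sets $V_{-1},V_0,\ldots,V_n$, with $|V_{-1}|=|V_n|=1$, in which all edges join consecutive sets, and each element
of $V_j$ has a neighbour in $V_{j+1}$ (if $j<n$) and in $V_{j-1}$ (if $j>-1$). Ascending paths define a partial order.
For $1\leq i\leq n-1$, $\alpha\in V_{i-2}$ and $\beta\in V_{i+1}$, let $[\alpha,\beta]$ be the subgraph induced on the
neighbours of $\alpha$ in $V_{i-1}$ together with the neighbours of $\beta$ in $V_i$.

\begin{lemma}
\label{lem:layers}
Suppose that for all such $i$, $\alpha$ and $\beta$, the graph $[\alpha,\beta]$ consists of a cycle of length $2p_i$ and
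possibly some isolated points. If all sections of rank $3$ are connected, then the poset is a polytope of type
$\{p_1,\ldots,p_{n-1}\}$. If no $[\alpha,\beta]$ has an isolated point, then those sections are automatically connected,
and the polytope is tight.
\end{lemma}

\begin{proof}
Axiom (a) is clear. The number of common neighbours of two elements whose ranks differ by $2$ is a degree in some
$[\alpha,\beta]$, and so is $0$ or $2$. This gives the diamond condition. The sections of rank $2$ are the given cycles.
Since these are non-empty, any two elements whose ranks differ by at least $3$ are incident. So in a section of rank at
least $4$, every vertex is incident with every facet, and the section is connected.

If there are no isolated points, then any two elements whose ranks differ by $2$ are incident, and the same argument
applies to sections of rank $3$. In this case each element of $V_{i-2}$ has $p_i$ neighbours in $V_{i-1}$, so there are
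$2p_1\cdots p_{n-1}$ flags.
\end{proof}

\section{Tight polytopes of rank 4}

We begin with the constructions, which we state in a form that can be iterated in higher ranks.

Let $k\geq2$. A \emph{$k$-block of type $\{q_1,\ldots,q_m\}$} consists of sets $W_0,\ldots,W_m$, incidences between
consecutive sets, and a partition of $W_0$ into $k$ colour classes, subject to two conditions. First, each element of $W_1$
is incident with exactly one element of each colour. Second, on deleting all but any two of the colour classes, what
remains of the sets $W_j$ are the sets of $j$-faces of a tight polytope of type $\{q_1,\ldots,q_m\}$.

The \emph{graph} of the block is the simple graph on $W_m$ in which two elements are joined when they are incident with a
common element of $W_{m-1}$. A \emph{partial flag} is a chain $(w_1,\ldots,w_m)$ with $w_j\in W_j$. Two partial flags are
adjacent if they differ in exactly one term and their first terms are incident with a common element of $W_0$. The block
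is \emph{orientable} if this adjacency graph is bipartite.

\begin{proposition}
\label{prop:attach}
Let $\calK$ be a tight polytope of type $\{p_1,\ldots,p_{n-1}\}$ whose facet graph is $k$-colourable, and let $B$ be a
$k$-block of type $\{q_1,\ldots,q_m\}$. Then there is a tight polytope of type $\{p_1,\ldots,p_{n-1},q_1,\ldots,q_m\}$
whose facet graph is a subgraph of the graph of $B$. It is orientable if $\calK$ and $B$ are.
\end{proposition}

\begin{proof}
Colour the facet graph of $\calK$ properly, using the colours of $B$. For $j\leq n-2$, let $V_j$ be the set of $j$-faces of
$\calK$. Let $V_{n-1}$ consist of the pairs $(F,e)$, where $F$ is a facet of $\calK$ and $e\in W_0$ has the colour of $F$.
Let $V_{n-1+j}=W_j$ for $1\leq j\leq m$, and add a greatest element. Join $(F,e)$ to the $(n-2)$-faces of $F$ and to the
elements of $W_1$ incident with $e$, and keep all other incidences between consecutive ranks.

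Take $\alpha\in V_{i-2}$ and $\beta\in V_{i+1}$. If $i\leq n-2$, then $[\alpha,\beta]$ is one of the corresponding graphs
for $\calK$. The same holds for $i=n-1$, since an element of $W_1$ lies above exactly one pair $(F,e)$ for each $F$. If $i=n$,
then $\alpha$ lies in two facets of $\calK$, of different colours, so its neighbours in $V_{n-1}$ correspond to two colour
classes of $W_0$. In this case, and also when $i>n$, the graph $[\alpha,\beta]$ occurs in one of the tight polytopes given
by $B$. Hence \lref{layers} yields a tight polytope of the stated type. The claim about its facet graph is immediate.

Since $e$ is determined by $F$ and $w_1$, a flag of this polytope is the same as a flag of $\calK$ together with a partial
flag of $B$. Passing to an adjacent flag replaces exactly one of the two by an adjacent one. This proves the last
statement.
\end{proof}

We call this construction \emph{attaching} $B$ to $\calK$, and we need it only for $m=1$ and $m=2$.

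A $k$-block of type $\{r\}$ is a family of $k$ perfect matchings of a set $W_1$ of size $r$, any two of which form a
single cycle. In other words, it is a perfect $1$-factorisation of a $k$-valent multigraph. It is orientable exactly
when its graph is bipartite. This case of \pref{attach} is the construction in \cite{flat-ext}, and the examples
that we need are classical (compare \cite{kotzig}).

\begin{lemma}
\label{lem:matchings}
Let $r\geq2$ be even.
\begin{enumerate}
\item There is a $2$-block of type $\{r\}$ with bipartite graph.
\item There is a $3$-block of type $\{r\}$. Its graph can be taken to be $3$-colourable if $r\neq4$, and bipartite if
$r\equiv2\pmod4$.
\item There is a $4$-block of type $\{r\}$ if $r\neq4$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take alternate edges of a cycle of length $r$.

Given $k$-blocks of types $\{r\}$ and $\{r'\}$, delete a point from each, and for each colour match the two points that
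have lost their partners. This gives a $k$-block of type $\{r+r'-2\}$.

If $r=2s$ with $s$ odd, let the matching of colour $i\in\{0,1,2\}$ pair $(x,0)$ with $(x+i,1)$, for $x\in\Z_s$. This is a
$3$-block with bipartite graph, because $1$ and $2$ are units modulo $s$. Combining it with the three matchings of $K_4$
gives all multiples of $4$. For $r\geq6$ the graph is connected, $3$-valent and not $K_4$, so it is $3$-colourable by
Brooks' theorem \cite{brooks}. This proves (b).

Part (c) is trivial for $r=2$. For $\ell=5$ or $7$, and $i\in\Z_\ell$, match $i$ with $\infty$ and every other
$x\in\Z_\ell$ with $2i-x$. Any two of these reflections generate a transitive group on $\Z_\ell$, so any two of the matchings
form a single cycle. This deals with $r=6$ and $r=8$, and combining these blocks gives all larger even $r$.
\end{proof}

Next, a $3$-block of type $\{q,p\}$ with $p\geq3$ can be described as a $q$-valent multigraph $H$ with $p$ vertices, together
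with three decompositions $D_1,D_2,D_3$ of its edge set into Hamiltonian cycles. Here $W_2$ and $W_1$ are the vertices and
edges of $H$, and the $D_i$ are the colour classes. Each $D_i$ pairs off the $q$ edges at each vertex, and the requirement is:
\begin{equation}
\label{eq:perfect}
\text{at every vertex, any two of the three pairings form a single cycle.}
\end{equation}
The graph of the block is the simple graph underlying $H$. The block is orientable if the edges of $H$ can be directed so
that all the cycles in the $D_i$ become directed cycles.

\begin{lemma}
\label{lem:2mod4}
If $q\equiv2\pmod4$ and $p\geq3$, then there is an orientable $3$-block of type $\{q,p\}$ whose graph is a cycle.
\end{lemma}

\begin{proof}
Let $q=2s$, and choose $\gamma:\Z_p\to\{1,2,3\}$ with $\gamma(j)\neq\gamma(j+1)$ for all $j$. Let $H$ have vertices $v_j$
for $j\in\Z_p$, and an edge $(j,x)$ directed from $v_{j-1}$ to $v_j$ for each $x\in\Z_s$. Let $D_i$ consist of the
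directed cycles $\{(j,x+i\gamma(j)) : j\in\Z_p\}$, for $x\in\Z_s$. At $v_j$ it pairs $(j,x)$ with $(j+1,x+i\delta)$, where
$\delta=\gamma(j+1)-\gamma(j)$. For $i\neq i'$, the number $(i-i')\delta$ is $\pm1$, $\pm2$ or $\pm4$, and so is a unit
modulo $s$. Hence \eqref{eq:perfect} holds.
\end{proof}

When $q$ is a multiple of $4$, the graph of a $3$-block cannot be a cycle, by the argument in \lref{sign} below. We obtain
these blocks from a single example, using two operations.

\begin{lemma}
\label{lem:plus4}
If there is a $3$-block of type $\{q,p\}$ with $p\geq3$, then there is one of type $\{q+4,p\}$ with the same graph.
\end{lemma}

\begin{proof}
Let $y_j$, for $j\in\Z_p$, be the edges of a Hamiltonian cycle of $H$, with $y_j$ and $y_{j+1}$ meeting at $v_j$. Choose
$\gamma$ as in the previous proof, and add two edges $x_j$ and $z_j$ parallel to each $y_j$. For the colour $i$, pair the new
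edges at $v_j$ as
\[
\{x_j,z_{j+1}\},\ \{z_j,x_{j+1}\}\quad\text{if } i\in\{\gamma(j),\gamma(j+1)\},
\]
and as $\{x_j,x_{j+1}\},\ \{z_j,z_{j+1}\}$ otherwise. The first case occurs at $2|\gamma^{-1}(i)|$ vertices. As this number is
even, the new edges form two Hamiltonian cycles, which we add to $D_i$. Finally, for each $j$, interchange the parallel
edges $x_j$ and $y_j$ in $D_{\gamma(j)}$. We still have three Hamiltonian decompositions.

To check \eqref{eq:perfect} at $v_j$, we may suppose that $\gamma(j)=1$ and $\gamma(j+1)=2$. If two points lie on different
cycles formed by two pairings, then interchanging them in one of the pairings merges those cycles. Before the
interchanges, pairings $1$ and $3$ form the old cycle and one cycle on the four new edges, and these are merged when $x_j$ and
$y_j$ are interchanged in $D_1$. Pairings $2$ and $3$ behave in the same way. Pairings $1$ and $2$ form the old cycle and the
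two cycles $\{x_j,z_{j+1}\}$ and $\{z_j,x_{j+1}\}$, and each interchange merges one of these with the old cycle.
\end{proof}

\begin{lemma}
\label{lem:plus2}
In a $3$-block of type $\{q,p\}$, suppose that the edges at a vertex $v$ are divided into three classes, and that no $D_i$
pairs two edges of the same class. Then there is a $3$-block of type $\{q,p+2\}$ in which $v$ is replaced by a triangle
$v_1v_2v_3$, and the edges of class $l$ end at $v_l$.
\end{lemma}

\begin{proof}
For each edge $y$ of class $l$, add an edge $y^*$ joining the two new vertices other than $v_l$. Suppose that a cycle
passed through $v$ along $y$ and $z$, of classes $l$ and $l'$, and let $l''$ be the third class. Replace the passage
$y,v,z$ by
\[ y,\ v_l,\ z^*,\ v_{l''},\ y^*,\ v_{l'},\ z. \]
This gives three Hamiltonian decompositions. Each new vertex lies on exactly one of $y$ and $y^*$, for every old edge $y$ at
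$v$, and its three pairings are copies of those at $v$.
\end{proof}

\begin{proposition}
\label{prop:0mod4}
Let $q\geq8$ be a multiple of $4$, and let $p\geq5$ be odd. Then there is a $3$-block of type $\{q,p\}$, and if $p\geq7$ its
graph can be taken to be $3$-colourable.
\end{proposition}

\begin{proof}
By \lref{plus4} we may assume that $q=8$. For $p=5$, take vertices $u,v,a,b,c$ and the following twenty edges. Each edge is
given by three digits, and its $i$th digit is the number of the cycle of $D_i$ that contains it.
\[
\begin{array}{ll@{\qquad}ll@{\qquad}ll}
ua: & 323,\ 432 & va: & 141,\ 233,\ 314 & ab: & 112,\ 221\\
ub: & 131,\ 214,\ 443 & vb: & 342,\ 424 & bc: & 333\\
uc: & 124,\ 242,\ 311 & vc: & 132,\ 221,\ 413 & ca: & 444
\end{array}
\]
Cycles $1$ to $4$ of $D_1$ visit the vertices in the orders $ubavc$, $ubavc$, $uavbc$, $uacvb$. In each of $D_2$ and $D_3$ the
orders are $ubavc$, $uabvc$, $uavcb$, $ubvac$. So all twelve cycles are Hamiltonian.

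For each vertex and each $i<j$, the next table takes cycles $1$ to $4$ of $D_i$ in turn, and lists the two cycles of $D_j$
with which it shares an edge at that vertex.
\[
\begin{array}{c|c|c|c}
 & (i,j)=(1,2) & (i,j)=(1,3) & (i,j)=(2,3)\\ \hline
u & 23,\ 14,\ 12,\ 34 & 14,\ 24,\ 13,\ 23 & 14,\ 34,\ 12,\ 23\\
v & 34,\ 23,\ 14,\ 12 & 12,\ 13,\ 24,\ 34 & 34,\ 14,\ 23,\ 12\\
a & 14,\ 23,\ 12,\ 34 & 12,\ 13,\ 34,\ 24 & 24,\ 13,\ 23,\ 14\\
b & 13,\ 12,\ 34,\ 24 & 12,\ 14,\ 23,\ 34 & 24,\ 14,\ 13,\ 23\\
c & 23,\ 24,\ 13,\ 14 & 24,\ 12,\ 13,\ 34 & 13,\ 14,\ 23,\ 24
\end{array}
\]
In every cell the four pairs are the sides of a quadrilateral, which proves \eqref{eq:perfect}.

No cycle uses both an edge $ab$ and the edge $ca$. So we can apply \lref{plus2} at $a$, replacing it by a triangle in which
$a_1$ is joined to $u$, $a_2$ to $v$, and $a_3$ to $b$ and $c$. This gives $p=7$, and the graph has a proper colouring with
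classes $\{b,a_1\}$, $\{c,a_2\}$ and $\{u,v,a_3\}$.

The vertex $a_1$ has exactly three neighbours and lies in a triangle. At any such vertex we can apply \lref{plus2}, with one
class for each neighbour. The three neighbours do not all have the same colour, so the colouring of the other vertices
extends to the new triangle. Each new vertex again has three neighbours and lies in a triangle. Repeating this step gives
every odd $p\geq7$.
\end{proof}

We turn to obstructions. The first comes from the familiar parity argument for perfect $1$-factorisations of bipartite graphs.

\begin{lemma}
\label{lem:sign}
Suppose that a tight polytope of type $\{p,q,3\}$, with $p\geq3$, has a vertex that is joined by edges to only two other
vertices. Then $q\equiv2\pmod4$.
\end{lemma}

\begin{proof}
Let $v$ be the vertex, and let $E$ and $E'$ be the sets of edges from $v$ to its two neighbours. Every $2$-face contains one
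edge of $E$ and one of $E'$. There are three facets, and we divide the $2$-faces into three classes according to the facet
that they miss. Every edge lies in one $2$-face of each class, so the classes define bijections
$\theta_1,\theta_2,\theta_3:E\to E'$, and $|E|=q/2$. The section between $v$ and any facet is a polygon, so each of the
permutations $\theta_1^{-1}\theta_2$, $\theta_2^{-1}\theta_3$ and $\theta_3^{-1}\theta_1$ of $E$ is a single cycle. Their
product is the identity. Hence they are even permutations, and $q/2$ is odd.
\end{proof}

\begin{lemma}
\label{lem:four}
If $r$ is odd and $p\in\{3,4,5\}$, then no tight polytope has type $\{p,4,r\}$.
\end{lemma}

\begin{proof}
First consider a tight polyhedron of type $\{4,s\}$ with $s$ odd. Each of its $s$ faces splits the four vertices into two
opposite pairs. Let $o_1,o_2,o_3$ count the faces that give each of the three possible splittings. Two vertices that form a
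pair in the $j$th splitting are joined by exactly $(s-o_j)/2$ edges. So every $o_j$ is odd. Therefore $o_j\leq s-2$, and any two
vertices are joined by an edge.

Now suppose that $\calP$ is tight of type $\{p,4,r\}$. Applying this count to the vertex-figures, we find that any two edges at a
vertex lie in a common $2$-face. As $p\geq3$, it follows that $\calP$ has no parallel edges. Every vertex lies on four edges,
so $p=5$.

Apply the count to the dual of a facet. Here $s=5$, so the $o_j$ are $3,1,1$. The faces of the facet can therefore be numbered
so that $f_1$ and $f_2$ share just one edge $e$, while $f_3$ and $f_4$ share just one edge $e'$. Around either end of $e$,
the faces $f_1$ and $f_2$ are consecutive, and hence so are $f_3$ and $f_4$. Thus $e'$ is parallel to $e$, a contradiction.
\end{proof}

These results leave only one family undecided in rank $4$.

\begin{theorem}
\label{thm:rank4}
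Let $\{p,q,r\}$ have no two adjacent odd entries, and exclude the case in which $q=4$ and both $p$ and $r$ are odd and at
least $7$. Then a tight polytope of this type exists unless, up to duality, the type is
\begin{enumerate}
\item $\{3,q,3\}$ with $q$ a multiple of $4$, or
\item $\{3,4,r\}$, $\{4,4,r\}$ or $\{5,4,r\}$ with $r$ odd.
\end{enumerate}
In these two cases there is none.
\end{theorem}

\begin{proof}
Non-existence follows from Lemmas~\ref{lem:sign} and~\ref{lem:four}. For existence, note that the facet graph of a polygon is
$3$-colourable, and is bipartite if the polygon is even.

Suppose that $q$ is odd, so that $p$ and $r$ are even. Attach a $3$-block of type $\{p\}$ to the polygon $\{q\}$, and take the
dual. The result has type $\{p,q\}$, and its facet graph is a cycle. Now attach a $3$-block of type $\{r\}$.

If all three entries are even, attach two $2$-blocks in turn to $\{p\}$. If only $p$ is odd, attach a $3$-block of type
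$\{q\}$ to $\{p\}$. When $q\neq4$ we can follow it with a $3$-block of type $\{r\}$. When $q=4$ there are only four facets, and
$r\neq4$, so we can follow it with a $4$-block. The case in which only $r$ is odd is dual to this one.

Finally, let $p$ and $r$ be odd, with $p\leq r$. Then either $q\equiv2\pmod4$, or else $q\geq8$ and $r\geq5$. Attach to $\{p\}$
the block of type $\{q,r\}$ given by \lref{2mod4} or \pref{0mod4}.
\end{proof}

\section{Tight polytopes in higher ranks}

Most of the blocks above have $3$-colourable graphs, so they can be attached one after another.

\begin{theorem}
\label{thm:general}
Suppose that $\{p_1,\ldots,p_{n-1}\}$ has no two adjacent odd entries, that no entry is $4$, and that no entry $3$ or $5$
comes immediately after a multiple of $4$. Then there is a tight polytope of this type.
\end{theorem}

\begin{proof}
Group each odd entry among $p_2,\ldots,p_{n-1}$ with the even entry before it. This divides $p_2,\ldots,p_{n-1}$ into single
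even entries $r$, and pairs $(q,p)$ with $q$ even and $p$ odd. By \lref{matchings}(b), \lref{2mod4} and \pref{0mod4}, each of
these is the type of a $3$-block with $3$-colourable graph. Start with the polygon $\{p_1\}$, and attach the blocks in order.
The facet graph is $3$-colourable at every stage, so \pref{attach} always applies.
\end{proof}

A tight polyhedron of type $\{p,q\}$ has $pq/2$ edges, so $p$ and $q$ are not both odd. Since sections of tight polytopes are
tight, this completes the proof of \tref{main}.

\begin{proof}[Proof of \tref{orientable}]
A tight polyhedron of type $\{p,q\}$ has Euler characteristic $p-pq/2+q$. If it is orientable, then this number is even. So
if $p$ is odd, then $q/2$ is an odd integer, and dually. Applying this to the sections of rank $3$ shows that the condition is
necessary.

Conversely, divide the entries as in the previous proof, and start with $\{p_1\}$. For a pair $(q,p)$, attach the block from
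\lref{2mod4}. For a single entry $r\equiv2\pmod4$, attach a $3$-block with bipartite graph. For a single entry divisible by
$4$, attach the $2$-block from \lref{matchings}(a). At every stage the facet graph is $3$-colourable, and it is bipartite if the
last entry so far is even. The $2$-blocks can therefore be attached, because a multiple of $4$ never follows an odd entry.
All these blocks are orientable, and hence so is the resulting polytope.
\end{proof}

Appending even entries to the types in \tref{rank4}(a) and (b) gives, in every rank $n\geq4$, types that have no adjacent odd
entries and no tight polytope. With small entries there are also obstructions that cannot be seen in rank $4$.

\begin{proposition}
There are tight polytopes of types $\{4,4,8\}$ and $\{4,8,3\}$, but none of type $\{4,4,8,3\}$.
\end{proposition}

\begin{proof}
The first two exist by \tref{rank4}. A tight polytope of the third type would have four vertices, each on four edges, so two of
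the edges at a vertex would be parallel. No $2$-face contains both of them. The vertex-figure, of type $\{4,8,3\}$, would then
have two non-adjacent vertices among its four. This contradicts \lref{sign}.
\end{proof}

\section{Smallest polytopes with adjacent odd entries}

In this section we prove \tref{smallest}. We may assume that $n\geq3$, and we start with the lower bound.

\begin{proposition}
\label{prop:lower}
If $p$ and $q$ are odd and $g=\gcd(p,q)$, then a polyhedron of type $\{p,q\}$ has at least $p(1+1/g)$ vertices.
Consequently \eqref{eq:bound} is a lower bound for the number of flags.
\end{proposition}

\begin{proof}
If there are $v$ vertices, $e$ edges and $f$ faces, then $qv=2e=pf$. So $v$ is even and divisible by $p/g$, and hence is an
even multiple of $p/g$. Since $v\geq p$ and $g$ is odd, we have $v\geq(g+1)p/g$.

By considering a $3$-face, we see that a polytope of type $\{p_1,\ldots,p_{n-1}\}$ has at least $p_1$ vertices, and at least
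$p_1(1+1/g_1)$ if $1\in I$. The bound follows by induction, applied to the vertex-figures.
\end{proof}

Our construction uses one bipartite graph for each entry $p_i$. Consecutive graphs are joined along a structure of bounded
size, which we now define.

A \emph{template} $T=(X,\calA,\calB)$ consists of a finite set $X$ and two families of subsets, each covering $X$, with the
following properties.
\begin{enumerate}
\item All members of $\calA$ have the same size, as do all members of $\calB$, and $|a\cap b|\in\{0,2\}$ for all $a\in\calA$
and $b\in\calB$.
\item There is a number $\rho$, the \emph{ratio} of $T$, such that each $a\in\calA$ meets $|\calB|/\rho$ members of $\calB$,
and each $b\in\calB$ meets $|\calA|/\rho$ members of $\calA$.
\item All links are connected. Here the \emph{link} of $a\in\calA$ is the graph on the set $a$ whose edges are the non-empty
sets $a\cap b$ with $b\in\calB$, and the link of $b\in\calB$ is defined symmetrically.
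\end{enumerate}
We call $T$ \emph{flexible} if no link of a member of $\calA$ is bipartite.

Three kinds of template will be needed. In $\Delta$, the set $X$ has three elements, $\calA=\{X\}$, and $\calB$ consists of the
three pairs. This is flexible, with ratio $1$. Interchanging $\calA$ and $\calB$ gives a template $\Delta^*$ of ratio $1$.

For $1\leq d\leq h$, define $\Theta(d,h)$ as follows. Let $X$ be the edge set of the complete $5$-partite graph with parts of
size $h$. Let $\calA$ consist of the stars of the vertices, and let $\calB$ consist of the cycles that have exactly $d$
vertices in each part. Then (a) and (b) hold, with ratio $h/d$, and the link of each member of $\calB$ is a cycle. Any path $wvw'$
through three different parts extends to a member of $\calB$, by going $d$ times round the five parts in a fixed order. So
the link of a star has a complete $4$-partite spanning subgraph. Hence $\Theta(d,h)$ is a flexible template.

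Now fix templates $T=(X,\calA,\calB)$ and $T'=(X',\calA',\calB')$. A \emph{solution of size $p$} for $(T,T')$ is a pair of functions
$\sigma:X\times\calA'\to\Z$ and $\tau:\calB\times X'\to\Z$ such that
\begin{align}
\sum_{a'\ni y}\sigma(x,a')&=\sum_{b\ni x}\tau(b,y) &&\text{for all } x\in X,\ y\in X', \label{eq:balance}\\
\sum_{x\in a}\ \sum_{a':\,a'\cap b'\neq\emptyset}\sigma(x,a')&=p &&\text{for all } a\in\calA,\ b'\in\calB'. \label{eq:size}
\end{align}

Given a solution with positive values, take $\sigma(x,a')$ \emph{lower nodes} of each kind $(x,a')$, and $\tau(b,y)$
\emph{upper nodes} of each kind $(b,y)$. A lower node of kind $(x,a')$ has \emph{label} $x$, and has one \emph{slot} of colour
$(x,y)$ for each $y\in a'$. An upper node of kind $(b,y)$ has label $y$, and has one slot of colour $(x,y)$ for each $x\in b$.
A \emph{wire} joins a slot of a lower node to a slot of an upper node of the same colour, and each slot takes at most one
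wire. A \emph{wiring} is a set of wires that fills every slot; wirings exist by \eqref{eq:balance}. The resulting bipartite
graph on the nodes is simple, since the colour of a wire is determined by the labels of its ends.

A \emph{corner} is a set of colours of the form $C=a\times b'$, with $a\in\calA$ and $b'\in\calB'$. All corners have the same
size, so none contains another. A path or cycle whose wires all have colours in $C$ will be called a \emph{$C$-path} or
\emph{$C$-cycle}. Every node has either two slots with colours in $C$ or none. So in a wiring, the wires with colours in $C$
form disjoint cycles, and by \eqref{eq:size} their total length is $2p$. The wiring is \emph{perfect} if there is just one
$C$-cycle for every corner $C$.

\begin{proposition}
\label{prop:wiring}
If $T$ is flexible, then there is a number $N$, depending only on $T$ and $T'$, such that every solution with all values at
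least $N$ has a perfect wiring.
\end{proposition}

\begin{proof}
In the first two steps we build some finite configurations, taking new nodes whenever we need them.

\smallskip
\emph{Step 1. Any two free slots with colours in a corner $C=a\times b'$ can be joined, through new nodes, by a $C$-path that
uses every colour in $C$.}

As a $C$-path passes through an upper node, its colour changes from $(x,y)$ to $(\bar x,y)$, where $x\bar x$ is an edge of the
link of $a$. At a lower node, the second coordinate moves in the same way along an edge of the link of $b'$. Conversely,
every such move can be made with a new node. The two kinds of move alternate. So to join the slots we need a walk in each
link, with prescribed ends, and with lengths that differ by a prescribed amount ($0$ or $\pm1$).

The link of $b'$ is connected, so it has arbitrarily long walks with the given ends. The link of $a$ is connected and not
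bipartite, so it has walks with the given ends of every sufficiently large length. Hence the slots can be joined. To use
every colour, take one wire of each colour in $C$, on new nodes, and join these in succession between the two slots.

\smallskip
\emph{Step 2. Construction of an absorber for each colour.}

Fix a colour, and let $\calC$ be the set of corners that contain it. Start with two nodes joined by a wire $e$ of that colour.
For each $C\in\calC$, the maximal $C$-path through $e$ has a free slot with colour in $C$ at each end. Suppose that the paths for
two corners $C\neq C'$ end in the same slot. Attach there a $C$-path on new nodes that uses every colour in $C$. Since
$C\not\subseteq C'$, the two paths now end in different slots, and ends that were different remain different. Repeating this, we
obtain a tree in which these paths end in $2|\calC|$ distinct free slots.

Take one copy of the tree for each function $\eps:\calC\to\{\text{up},\text{down}\}$, and let $e_\eps$ be its copy of $e$. For
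each $C\in\calC$, use Step 1 to join the $C$-paths through all the $e_\eps$ end to end, forming a single directed $C$-path $P_C$.
We can traverse each piece in either direction, and we choose to traverse $e_\eps$ in the direction $\eps(C)$, where `up' means
from the lower node to the upper node. Different corners use different end slots, so these joins do not conflict. We call the
result an \emph{absorber} for the given colour.

An absorber contains no $C'$-cycle, for any corner $C'$. Indeed, such a cycle would contain the whole of one of the joining
paths, made for some $C\in\calC$. That path uses every colour in $C$, so $C'=C$. But then the cycle would lie in $P_C$, whose two
end slots are still free.

\smallskip
\emph{Step 3. A wiring with a bounded number of cycles.}

Let $K$ be the number of corners, and put $M=K^2|X||X'|$. Choose $N$ so large that there are enough nodes to build $2M+3$
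absorbers for each colour, all disjoint, and build them. For each colour, the numbers of free lower and upper slots are equal.
A free lower slot can be wired to at most $K$ upper slots so as to close a $C$-cycle for some $C$, since there is at most one
such slot for each corner. We can therefore add wires without closing any $C$-cycle until at most $K$ upper slots of each colour
are free. Complete the wiring arbitrarily. This takes at most $K|X||X'|$ further wires, each of which closes at most $K$ cycles.
So the number of $C$-cycles, summed over all corners $C$, is at most $M$.

\smallskip
\emph{Step 4. Merging the cycles.}

To \emph{switch} two wires of the same colour is to exchange their upper ends. This affects only the corners $C'$ that contain
the colour. If the wires lie on different $C'$-cycles, then the switch merges those cycles. If they lie on the same $C'$-cycle,
which traverses one upwards and the other downwards, then the switch reverses a segment and leaves a single cycle.

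Suppose that there is more than one $C$-cycle for some corner $C$, and that at least three absorbers for each colour are
intact. An intact absorber for a colour in $C$ shows that some $C$-cycle uses every colour in $C$. Hence there are two wires $f$
and $f'$ of the same colour on different $C$-cycles. Choose an intact absorber for that colour which contains neither of them.
One of the two, say $f$, is not on the $C$-cycle that contains the path $P_C$ of this absorber.

For every corner $C'$ containing the colour, direct the $C'$-cycle through $P_{C'}$ along $P_{C'}$. If $f$ lies on this cycle,
let $\eps(C')$ be opposite to the direction of $f$, and otherwise choose $\eps(C')$ arbitrarily. Now switch $f$ and $e_\eps$. No
cycle is split, and two $C$-cycles are merged.

Each such switch lowers the total number of cycles and damages at most two absorbers. So the process stops after fewer than $M$
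switches, before the absorbers run out, and the wiring is then perfect.
\end{proof}

We must also find solutions of the right sizes.

\begin{lemma}
\label{lem:solutions}
Let $d$ and $d'$ be odd. The pair $(T,T')$ has a solution of size $s$ in each of the following cases:
\begin{enumerate}
\item $s=2$, and both templates have ratio $1$;
\item $s=dd'$, where $T=\Theta(d,d+1)$, or $T=\Delta$ and $d=1$; and $T'=\Theta(d',h)$, or $T'=\Delta^*$ and $d'=1$.
\end{enumerate}
In both cases, for any given $N$, every sufficiently large multiple of $s$ is the size of a solution with all values at least $N$.
\end{lemma}

\begin{proof}
For (a), choose $b\in\calB$ and $a'\in\calA'$. Put $\sigma(x,a')=1$ for $x\in b$ and $\tau(b,y)=1$ for $y\in a'$, and let all
other values be $0$.

For (b), call a function $\kappa:\calB\to\Z$ a \emph{weighting of degree $d$} if $\hat\kappa(x)=\frac12\sum_{b\ni x}\kappa(b)$
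is an integer for every $x\in X$, and for every $a\in\calA$ the members of $\calB$ that meet $a$ have total weight $d$. Then
$\sum_{x\in a}\hat\kappa(x)=d$. Define weightings $\lambda:\calA'\to\Z$ symmetrically. If $\kappa$ and $\lambda$ have degrees $d$
and $d'$, then
\begin{equation}
\label{eq:product}
\sigma(x,a')=\hat\kappa(x)\lambda(a'),\qquad \tau(b,y)=\kappa(b)\hat\lambda(y)
\end{equation}
is a solution of size $dd'$, with both sides of \eqref{eq:balance} equal to $2\hat\kappa(x)\hat\lambda(y)$. So it is enough to find
weightings.

For $\Delta$ and $\Delta^*$, give the three pairs the weights $1,1,-1$. For $T'=\Theta(d',h)$, give weight $1$ to the stars of the
vertices in three parts, and weight $-1$ to the others.

It remains to find $\kappa$ for $T=\Theta(d,d+1)$. Let $v$ and $v'$ be distinct vertices in one part, and take $w_1,w_2,w_3$ in three
different other parts. For each $j<k$, choose a cycle in $\calB$ that contains the path $w_jvw_k$ and misses $v'$. Take also the three
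cycles obtained from these by replacing $v$ with $v'$. The six cycles cover every edge an even number of times. They cover each of $v$ and
$v'$ three times, and every other vertex an even number of times.

As $d+1$ is even, we can pair off the vertices in every part. Adding the corresponding families of six cycles gives a function
$\kappa$ of even total weight, which covers every edge evenly and every vertex oddly. Add an even multiple of one cycle to make
the total weight $d+1$. The amounts by which the vertices of any part are covered are now $d+1$ odd numbers with sum $d(d+1)$. If
$b$ and $\bar b$ differ only by replacing $v$ with $v'$, then adding $2b-2\bar b$ to $\kappa$ transfers $2$ from $v'$ to $v$. By such
transfers we can make all these amounts equal to $d$, and then $\kappa$ is a weighting of degree $d$.

Finally, for any templates, the constant functions $\kappa=2$ and $\lambda=2s$ are weightings. By \eqref{eq:product} they give a
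solution with positive values, whose size is $Ds$ for some positive integer $D$. Write a multiple of $s$ as $(kD+j)s$ with
$0\leq j<D$, and add $k$ times this solution to $j$ times the solution of size $s$. All values are at least $N$ when $k$ is large.
\end{proof}

We can now assemble the polytope.

\begin{theorem}
\label{thm:assemble}
For every $g$ there is a constant $c(g)$ with the following property. Suppose that $p_1,\ldots,p_{n-1}\geq c(g)$. For $i\in I$ let
$d_i\leq g$ be an odd positive integer, let $d_i=1$ for all other $i$, and suppose that $d_{i-1}d_i$ divides $p_i$ for
$1\leq i\leq n-1$. Then there is a polytope of type $\{p_1,\ldots,p_{n-1}\}$ with exactly
$2p_1\cdots p_{n-1}\prod_{i\in I}(1+1/d_i)$ flags.
\end{theorem}

\begin{proof}
Define templates $T_i=(X_i,\calA_i,\calB_i)$ by $T_0=\Delta$ and $T_{n-1}=\Delta^*$, and for $1\leq i\leq n-2$ by
\[
T_i=\begin{cases}
\Theta(1,1) & \text{if $p_{i+1}$ is even,}\\
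\Delta & \text{if $p_i$ is even and $p_{i+1}$ is odd,}\\
\Theta(d_i,d_i+1) & \text{if $i\in I$.}
\end{cases}
\]
The ratio $\rho_i$ of $T_i$ is $1+1/d_i$ if $i\in I$, and $1$ otherwise. The pair $(T_{i-1},T_i)$ falls under
\lref{solutions}(a) if $p_i$ is even, and under \lref{solutions}(b), with $s=d_{i-1}d_i$, if $p_i$ is odd. Also $T_{i-1}$ is flexible.
Only finitely many pairs of templates can occur for a given $g$. So by \pref{wiring}, we can choose $c(g)$ to ensure that each pair
$(T_{i-1},T_i)$ has a positive solution of size $p_i$ with a perfect wiring $G_i$.

Let $V_0$ be the set of lower nodes of $G_1$, and let $V_{n-1}$ be the set of upper nodes of $G_{n-1}$. For $1\leq i\leq n-2$, let $V_i$
consist of all pairs formed by an upper node of $G_i$ and a lower node of $G_{i+1}$ with the same label. Thus for $1\leq i\leq n-1$, an
element of $V_{i-1}$ includes a lower node of $G_i$, and an element of $V_i$ includes an upper node of $G_i$. Join the two elements
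when these nodes are joined by a wire. On adding least and greatest elements we get a layered graph, because every node has a
wire and every label occurs.

Let $\alpha\in V_{i-2}$ with $2\leq i\leq n-1$. Its lower node in $G_{i-1}$ has kind $(x,a)$ for some $a\in\calA_{i-1}$, and so is wired to
exactly one upper node of each label in $a$, and to no others. Hence the neighbours of $\alpha$ in $V_{i-1}$ correspond bijectively to
the lower nodes of $G_i$ with labels in $a$. This holds also for $i=1$, with $a=X_0$. Symmetrically, the neighbours in $V_i$ of an element
$\beta\in V_{i+1}$ correspond to the upper nodes of $G_i$ with labels in some $b'\in\calB_i$. The edges of $[\alpha,\beta]$ are then the wires of
$G_i$ with colours in the corner $a\times b'$. So $[\alpha,\beta]$ is a cycle of length $2p_i$ together with isolated points.

Averaging \eqref{eq:size} over $b'\in\calB_i$ shows that $G_i$ has exactly $\rho_ip_i$ lower nodes with labels in $a$. Thus each
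$\alpha\in V_{i-2}$ has $\rho_ip_i$ neighbours in $V_{i-1}$. In particular, a section of rank $3$ with least face $\alpha$ has at most
$\rho_ip_i$ vertices. Each component of that section is a polyhedron of type $\{p_i,p_{i+1}\}$. It therefore has at least $p_i$
vertices, and by \pref{lower} it has more than $p_i$ if $i\in I$. Since $\rho_i\leq2$ for $i\in I$, and $\rho_i=1$ otherwise, there is only
one component.

By \lref{layers}, we have a polytope of type $\{p_1,\ldots,p_{n-1}\}$. Choosing the faces of a flag in increasing order of rank shows
that the number of flags is $2\prod_{i=1}^{n-1}\rho_ip_i$.
\end{proof}

Taking every $d_i=1$ gives \tref{smallest}(b). For part (a), take $d_i=g_i$ for $i\in I$. The hypothesis on three consecutive entries
makes $d_{i-1}$ and $d_i$ coprime, so their product divides $p_i$. Together with \pref{lower}, this proves \tref{smallest}.

Some hypothesis on common divisors is needed in part (a). For example, let $n=5$ and $p_i=3\ell_i$, where the $\ell_i$ are distinct
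primes greater than $3$. Then \eqref{eq:bound} equals $384\,\ell_1\ell_2\ell_3\ell_4$. On the other hand, every $2$-face lies in
exactly $4p_1p_4$ flags, so the number of flags is divisible by $9$, and the bound is not attained.

We have not determined the minimum for such types, or estimated the constants $c(g)$. For tight polytopes, we do not know
whether the entry $5$ needs to be excluded in \tref{main}; the types $\{3,8,3\}$ and $\{4,4,7\}$ show that $3$ and $4$ do. Nor do we know
whether a tight polytope of type $\{p,4,r\}$ can have both $p$ and $r$ odd.

\end{document}
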